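\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\wl}{\mathrm{wl}}

\title{Simultaneous Linking in Matroids and\\
Connectivity-Preserving Minors of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's linking theorem is extended to several pairs of sets, with polynomial
bounds. For two pairs of connectivities $k_1,k_2\geq 1$ in any matroid, all but
$2k_1k_2-k_1-k_2$ of the elements outside the pairs can be deleted or
contracted without lowering either connectivity. This bound is sharp and proves
a conjecture of Chen and Whittle. In a representable matroid, all
connectivities among $t$ terminals survive in a minor with $O(t^4)$ elements.
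The proofs uncross optimal dual solutions of matroid intersection problems.
In graph theory, the results give a topological minor on $O(s^4)$ vertices that
preserves all minimum vertex cut sizes among $s$ terminals, and a topological
minor on $O(k^4)$ vertices that retains a constant fraction of the
treewidth~$k$.
\end{abstract}

\section{Introduction}
\label{SCintro}

Passing to a small minor while keeping certain sets well connected is a basic
step in the structure theory of matroids \cite{GGW07,Oxl11}. A similar step
appears in the theory of graph algorithms, where a large network is replaced by
a small one with the same cuts between terminals \cite{KW20}, or with comparable
treewidth \cite{CC15}.

The classical tool is Tutte's linking theorem \cite{Tut65}, the matroid form of
Menger's theorem. It says that every element outside two disjoint sets can be
deleted or contracted without lowering the connectivity between them. With two
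pairs of sets this fails, since one pair may forbid the deletion and the other
the contraction. Geelen conjectured that a removable element exists whenever
sufficiently many elements lie outside the pairs, in terms of the two
connectivities $k_1$ and $k_2$. Huynh and van Zwam \cite{HZ14} proved this for
representable matroids. Chen and Whittle \cite{CW14} proved it for all matroids
with the threshold $(2k_2+1)2^{2k_1+1}$, and conjectured that the true threshold
is $2k_1k_2-k_1-k_2+1$. Lee and Oum \cite{LO23} obtained an analogue for
vertex-minors, again with an exponential threshold. To our knowledge, no
polynomial threshold has been known for general matroids.

In this paper we prove the conjecture of Chen and Whittle. For representable
matroids we also obtain a polynomial bound when exponentially many pairs are to
be preserved at once. The method resembles Murota's proof \cite{Mur18} of the
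multiple exchange property for M$^\natural$-concave functions, which extends an
argument of Woodall \cite{Woo74}; see \cite{OS25} for a recent development.
Murota uses a minimax theorem to turn an existence problem into an inequality
for dual vectors, and proves the inequality by passing to the meet and join of
two such vectors. We take meets and joins of optimal dual solutions of
\emph{two different} linking problems. The resulting inequality is strict, and
its strictness lets us count the elements that cannot be removed.

Section~\ref{SCresult} states the results for matroids, which are proved in
Sections~\ref{SCproof} and~\ref{SCproofall}. Section~\ref{SCgraph} derives the
consequences for graphs, which address questions raised by Chekuri and Chuzhoy
\cite{CC15}.

\section{Results}
\label{SCresult}

Let $M$ be a matroid on a finite set $E$, with rank function $r$ and closure
operator $\cl$. We abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to
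$X-e$. The \emph{connectivity function} of $M$ is
\[
 \lambda(X)=r(X)+r(E\setminus X)-r(E)\qquad(X\subseteq E).
\]
By a \emph{pair} we mean an ordered pair $(Q,R)$ of disjoint subsets of $E$.
Its \emph{connectivity} is
\begin{equation}\label{kappadef}
 \kappa(Q,R)=\min\{\lambda(X)\mid Q\subseteq X\subseteq E\setminus R\}.
\end{equation}
A subscript indicates the matroid when necessary. Deleting or contracting an
element outside $Q\cup R$ never increases $\kappa(Q,R)$. Tutte's linking theorem
\cite{Tut65} (see \cite[Section 8.5]{Oxl11}) states that
\begin{equation}\label{tutte}
 \kappa(Q,R)=\max_{C\subseteq E\setminus(Q\cup R)}
 \{r_{M/C}(Q)+r_{M/C}(R)-r_{M/C}(Q\cup R)\}.
\end{equation}
Up to an additive constant, \eqref{kappadef} is the dual side of the matroid
intersection theorem for $M/Q$ and $M/R$ on $E\setminus(Q\cup R)$. Thus
\eqref{tutte} is an instance of the Fenchel-type duality of discrete convex
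analysis \cite[Section 8.2]{Mur03}.

Consider a family $\mathcal P$ of pairs and an element $e$ that lies in no set
of any of these pairs. We call $e$ \emph{critical} for $\mathcal P$ if it
satisfies the following condition.
\begin{quote}
{\bf (CRIT)} \
Some pair in $\mathcal P$ has smaller connectivity in $M\backslash e$ than in
$M$, and some pair in $\mathcal P$ has smaller connectivity in $M/e$ than in
$M$.
\end{quote}
By \eqref{tutte}, no element is critical for a single pair. Our first theorem is
the conjecture of Chen and Whittle \cite{CW14}.

\begin{theorem}\label{THtwo}
Let $(Q_1,R_1)$ and $(Q_2,R_2)$ be pairs in a matroid, with connectivities
$k_1,k_2\geq1$. At most $2k_1k_2-k_1-k_2$ elements are critical for these two
pairs.
\end{theorem}
\begin{proof}
See Section~\ref{SCproof}.
\end{proof}

The bound is attained for all $k_1,k_2\geq1$ by the following example, noted in
\cite{CW14}. Take the cycle matroid of the grid with $k_1+1$ rows and $k_2+1$
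columns of vertices. Let $Q_1,R_1$ be the edge sets of the first and last
columns, and $Q_2,R_2$ those of the first and last rows. Contracting all
horizontal edges shows that $\kappa(Q_1,R_1)=k_1$, and similarly
$\kappa(Q_2,R_2)=k_2$. In a connected graph, two nonempty complementary edge
sets that share $p$ vertices have $\lambda\leq p-1$. Hence contracting an inner
vertical edge lowers $\kappa(Q_1,R_1)$, and deleting it lowers
$\kappa(Q_2,R_2)$. Horizontal edges behave symmetrically. So all
$2k_1k_2-k_1-k_2$ inner edges are critical.

Theorem~\ref{THtwo} extends at once to any number of pairs.

\begin{theorem}\label{THmany}
Let $(Q_i,R_i)$, $i=1,\dots,m$, be pairs in a matroid $M$, with connectivities
$k_i\geq1$. Let $T\subseteq E$ contain every $Q_i$ and $R_i$. Then $M$ has a
minor $N$ with $T\subseteq E(N)$ such that $\kappa_N(Q_i,R_i)=k_i$ for all $i$
and
\[
 |E(N)\setminus T|\leq\sum_{i<j}(2k_ik_j-k_i-k_j).
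\]
\end{theorem}
\begin{proof}
Choose a minimal minor $N$ that contains $T$ and preserves the $m$
connectivities. Each element of $E(N)\setminus T$ is critical in $N$ for the
whole family, and hence for two distinct pairs of it. Apply Theorem~\ref{THtwo}
to every two pairs.
\end{proof}

If all pairs of subsets of $T$ are to be preserved, this bound is exponential in
$|T|$. For representable matroids it can be made polynomial.

\begin{theorem}\label{THall}
Let $M$ be representable over some field, and let $T\subseteq E$ with $|T|=t$.
Then $M$ has a minor $N$ with $T\subseteq E(N)$ such that
$\kappa_N(Q,R)=\kappa_M(Q,R)$ for all disjoint $Q,R\subseteq T$ and
\[
 |E(N)\setminus T|\leq\binom{t+3}{4}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{SCproofall}.
\end{proof}

One consequence concerns branch-width, which we measure by $\lambda$. The
minor-minimal matroids of branch-width greater than $k$ are known to have
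$O(6^k)$ elements \cite{GGRW03}. In the representable case, giving up a factor
of three in the width reduces the size to a polynomial.

\begin{theorem}\label{THbw}
A representable matroid of branch-width greater than $k\geq2$ has a minor with
at most $k+\binom{k+3}{4}$ elements and branch-width at least $k/3$.
\end{theorem}
\begin{proof}
A set $T$ is \emph{well-linked} if
$\kappa(Q,T\setminus Q)\geq\min\{|Q|,|T\setminus Q|\}$ for all $Q\subseteq T$.
Oum and Seymour \cite[Section 5]{OS06} proved that branch-width greater than $k$
forces a well-linked set of size $k$, and that a well-linked set of size
$k\geq2$ forces branch-width at least $k/3$. Apply Theorem~\ref{THall} to such a
set.
\end{proof}

\section{Proof of Theorem~\ref{THtwo}}
\label{SCproof}

Let $g(p)=\max\{\sum_{e\in B}p_e\mid B\text{ is a base of }M\}$ be the conjugate
function associated with the base family. If $\chi_X$ denotes the characteristic
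vector of $X$, then $\lambda(X)=g(\chi_X)+g(-\chi_X)$. The inequality
$g(p)+g(p')\geq g(p\vee p')+g(p\wedge p')$ used in \cite{Mur18} therefore
specializes to the familiar
\begin{equation}\label{subm}
 \lambda(X)+\lambda(Y)\geq\lambda(X\cup Y)+\lambda(X\cap Y).
\end{equation}
We also use $\lambda(X)=\lambda(E\setminus X)\geq0$ and $\lambda(\emptyset)=0$.

\subsection{Dual certificates}

Let $(A,B)$ be a partition of $E-e$, where empty parts are allowed. Then
\begin{equation}\label{step}
 \lambda(A+e)-\lambda(A)=\bigl(r(A+e)-r(A)\bigr)-\bigl(r(B+e)-r(B)\bigr).
\end{equation}
We call $(A,B)$ a \emph{tight split at $e$} for $(Q,R)$ if $Q\subseteq A$,
$R\subseteq B$ and $\lambda(A)=\lambda(B)=\kappa(Q,R)$. In this case
$\lambda(A+e)=\lambda(B)=\lambda(A)$. By \eqref{step}, a tight split is
therefore of one of two types:
\begin{quote}
{\bf (guts)} \ $e\in\cl(A)$ and $e\in\cl(B)$;

{\bf (coguts)} \ $e\notin\cl(A)$ and $e\notin\cl(B)$.
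\end{quote}
Note that $(B,A)$ is then a tight split of the same type for $(R,Q)$.

The first lemma is standard.

\begin{lemma}\label{LMcert}
Let $e\notin Q\cup R$. If contracting $e$ lowers $\kappa(Q,R)$, then $(Q,R)$ has
a tight split at $e$ of guts type. If deleting $e$ lowers $\kappa(Q,R)$, then
$(Q,R)$ has a tight split at $e$ of coguts type.
\end{lemma}
\begin{proof}
Put $k=\kappa(Q,R)$. For a partition $(A,B)$ of $E-e$ with $Q\subseteq A$ and
$R\subseteq B$, we have $\lambda(A),\lambda(B)\geq k$ and
\begin{align*}
 \lambda_{M/e}(A)&=\lambda(A)+\bigl(r(A+e)-r(A)\bigr)-r(\{e\}),\\
 \lambda_{M\backslash e}(A)&=\lambda(A)-\bigl(r(B+e)-r(B)\bigr)
   +\bigl(r(E)-r(E-e)\bigr).
\end{align*}
The left-hand sides do not change when $A$ and $B$ are interchanged. So
$\lambda_{M/e}(A)<k$ forces $\lambda(A)=\lambda(B)=k$ and
$e\in\cl(A)\cap\cl(B)$. Likewise, $\lambda_{M\backslash e}(A)<k$ forces
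$\lambda(A)=\lambda(B)=k$ and $e\notin\cl(A)\cup\cl(B)$.
\end{proof}

The next lemma is the key to both main theorems.

\begin{lemma}\label{LMkey}
For $i=1,2$, let $(A_i,B_i)$ be a tight split at $e$ for $(Q_i,R_i)$, and
suppose that the two splits have different types. If $e\in Y\subseteq
E\setminus(R_1\cup R_2)$, then
\begin{equation}\label{key}
 \lambda(Y)\geq\lambda(Y\cap A_1\cap A_2)+1.
\end{equation}
\end{lemma}
\begin{proof}
The set $Y\cup(A_1+e)$ contains $Q_1$ and avoids $R_1$. Hence
$\lambda(Y\cup(A_1+e))\geq\lambda(A_1+e)$, and \eqref{subm} gives
$\lambda(Y)\geq\lambda(Y\cap(A_1+e))$. The set $Y\cap(A_1+e)$ avoids $R_2$, so
the same argument with $A_2+e$ gives
\[
 \lambda(Y)\geq\lambda\bigl(Y\cap(A_1+e)\cap(A_2+e)\bigr)=\lambda(Z+e),
 \qquad Z=Y\cap A_1\cap A_2.
\]
By symmetry, assume that $(A_1,B_1)$ is of guts type and $(A_2,B_2)$ is of
coguts type. Since $Z\subseteq A_2$, we have $e\notin\cl(Z)$. Since
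$B_1\subseteq E\setminus(Z+e)$, we have $e\in\cl(E\setminus(Z+e))$. Now
\eqref{step} yields $\lambda(Z+e)=\lambda(Z)+1$.
\end{proof}

By reversing one or both pairs, we may use Lemma~\ref{LMkey} with any of the
four \emph{corners} $A_1\cap A_2$, $A_1\cap B_2$, $B_1\cap A_2$, $B_1\cap B_2$.
When $B_i$ replaces $A_i$, the set $Y$ must avoid $Q_i$ instead of $R_i$.

The certificates for one pair can be chosen to be nested. Such nested sequences
were also used in \cite{HZ14,CW14}; we include a proof.

\begin{lemma}\label{LMchain}
Fix a pair $(Q,R)$, and let $L$ be the set of elements at which it has a tight
split.

{\rm (i)} All tight splits at a given element have the same type.

{\rm (ii)} Tight splits $(A(e),B(e))$, $e\in L$, can be chosen so that, for
distinct $e,f\in L$, either $A(e)+e\subseteq A(f)$ or $A(f)+f\subseteq A(e)$.
\end{lemma}
\begin{proof}
(i) Suppose that $(A_1,B_1)$ and $(A_2,B_2)$ have different types.
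Lemma~\ref{LMkey} with $Y=A_1+e$ gives
$\kappa(Q,R)\geq\lambda(A_1\cap A_2)+1\geq\kappa(Q,R)+1$, a contradiction.

(ii) By \eqref{subm}, the family $\mathcal D$ of minimizers in \eqref{kappadef}
is closed under union and intersection. Let $X_0\subset\dots\subset X_p$ be a
maximal chain in $\mathcal D$. Then $X_0$ is the least member of $\mathcal D$
and $X_p$ is the greatest. Let $(A,B)$ be a tight split at $e$. Since
$A,A+e\in\mathcal D$, we have $e\in X_{j+1}\setminus X_j$ for some $j$. The sets
\[
 U=X_j\cup(A\cap X_{j+1}),\qquad U+e=X_j\cup\bigl((A+e)\cap X_{j+1}\bigr)
\]
are distinct members of $\mathcal D$ between $X_j$ and $X_{j+1}$. Maximality of
the chain gives $X_{j+1}=X_j+e$. Put $A(e)=X_j$ and $B(e)=E\setminus X_{j+1}$.
\end{proof}

\subsection{Counting the critical elements}

Let $K$ be the set of elements critical for $(Q_1,R_1)$ and $(Q_2,R_2)$. By
Lemmas~\ref{LMcert} and~\ref{LMchain}(i), at each $e\in K$ one pair has tight
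splits of guts type and the other has tight splits of coguts type. Choose the
splits $(A_i(e),B_i(e))$, $i=1,2$, as in Lemma~\ref{LMchain}(ii). Omitting the
argument $e$, define
\[
 \alpha=\lambda(A_1\cap A_2),\quad \beta=\lambda(A_1\cap B_2),\quad
 \gamma=\lambda(B_1\cap B_2),\quad \delta=\lambda(B_1\cap A_2).
\]

\begin{lemma}\label{LMinj}
The map $e\mapsto(\alpha(e),\beta(e))$ is injective on $K$.
\end{lemma}
\begin{proof}
Let $e,f\in K$ be distinct. We may assume that $A_1(e)+e\subseteq A_1(f)$.

Suppose first that $A_2(e)+e\subseteq A_2(f)$. The set $Y=A_1(f)\cap A_2(f)$
avoids $R_1\cup R_2$, and it contains $e$ and $A_1(e)\cap A_2(e)$.
Lemma~\ref{LMkey} at $e$ gives $\alpha(f)\geq\alpha(e)+1$.

Otherwise $A_2(f)+f\subseteq A_2(e)$, and taking complements gives
$B_2(e)+e\subseteq B_2(f)$. The set $Y=A_1(f)\cap B_2(f)$ avoids $R_1\cup Q_2$,
and it contains $e$ and $A_1(e)\cap B_2(e)$. Lemma~\ref{LMkey}, with the second
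pair reversed, gives $\beta(f)\geq\beta(e)+1$.
\end{proof}

\begin{lemma}\label{LMrange}
For every $e\in K$,
\begin{equation}\label{range}
 k_1\leq\alpha+\beta\leq k_1+2k_2-2,\qquad |\alpha-\beta|\leq k_1-1.
\end{equation}
\end{lemma}
\begin{proof}
Each of $A_1,B_1,A_2,B_2$ is a disjoint union of two corners, so \eqref{subm}
gives
\begin{equation}\label{lower}
 \alpha+\beta\geq k_1,\quad \gamma+\delta\geq k_1,\quad
 \alpha+\delta\geq k_2,\quad \beta+\gamma\geq k_2.
\end{equation}
The complement of $A_1\cup A_2$ is $(B_1\cap B_2)+e$. Lemma~\ref{LMkey} for this
set, with both pairs reversed, shows that $\lambda(A_1\cup A_2)\geq\gamma+1$.
Similarly $\lambda(A_1\cup B_2)\geq\delta+1$. Applying \eqref{subm} to $A_1,A_2$
and to $A_1,B_2$, we obtain
\begin{equation}\label{upper}
 \alpha+\gamma\leq k_1+k_2-1,\qquad \beta+\delta\leq k_1+k_2-1.
\end{equation}
It follows from \eqref{lower} and \eqref{upper} that
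\begin{align*}
 \alpha+\beta&=(\alpha+\gamma)+(\beta+\delta)-(\gamma+\delta)\leq k_1+2k_2-2,\\
 \alpha-\beta&=(\alpha+\gamma)-(\beta+\gamma)\leq k_1-1,\\
 \beta-\alpha&=(\beta+\delta)-(\alpha+\delta)\leq k_1-1. \qedhere
\end{align*}
\end{proof}

It remains to count the integer solutions of \eqref{range}. The numbers
$\alpha+\beta$ and $\alpha-\beta$ have the same parity. If this is the parity of
$k_1$, there are $k_2$ choices for the sum and $k_1-1$ for the difference.
Otherwise there are $k_2-1$ choices for the sum and $k_1$ for the difference. By
Lemma~\ref{LMinj},
\[
 |K|\leq k_2(k_1-1)+(k_2-1)k_1=2k_1k_2-k_1-k_2.
\]
This proves Theorem~\ref{THtwo}.

\begin{remark}\rm
In Lemma~\ref{LMinj}, one label increases when two linear orders agree and the
other increases when they disagree. This is the pattern of Seidenberg's proof
\cite{Sei59} of the Erd\H{o}s--Szekeres theorem. Here the labels are supplied by
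the connectivity function.
\end{remark}

\begin{remark}\rm
Each connectivity can be computed by matroid intersection. The minor in
Theorem~\ref{THmany} can thus be found in time polynomial in $|E|$ and $m$ from
an independence oracle, by removing noncritical elements one at a time.
\end{remark}

\section{Proof of Theorem~\ref{THall}}
\label{SCproofall}

Put $F=E\setminus T$, and let $K\subseteq F$ be the set of elements critical for
the family of all pairs of disjoint subsets of $T$. Minors of a representable
matroid are representable. By passing to a minimal minor as in the proof of
Theorem~\ref{THmany}, it is enough to show that
\begin{equation}\label{goal}
 |K|\leq\binom{t+3}{4}.
\end{equation}

The certificates of different elements may now belong to different pairs, so we
cannot arrange them in two chains. We compare them instead through the single
function
\[
 \rho(W)=\kappa(W,T)=\min\{\lambda(Y)\mid W\subseteq Y\subseteq F\}
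 \qquad(W\subseteq F).
\]
This is known to be a matroid rank function \cite{GGW07}. We need a linear
representation of it, which a second use of minimax duality provides.

Let $V_j$ $(j\in I)$ be finitely many subspaces of a vector space, each given by
a finite spanning set. Extend the field, and let $w_j$ be a linear combination
of the spanning set of $V_j$, with all the coefficients algebraically
independent. Then
\begin{equation}\label{rado}
 \dim\mathrm{span}\{w_j\mid j\in I\}
 =\min_{J\subseteq I}\Bigl\{\dim\sum_{j\in J}V_j+|I\setminus J|\Bigr\}.
\end{equation}
Indeed, by multilinearity of determinants, the left-hand side is the largest
rank obtained by choosing one vector from each spanning set. Rado's theorem
\cite{Rad42}, a case of the matroid intersection theorem, identifies this
maximum with the right-hand side.

\begin{lemma}\label{LMrep}
There are vectors $h_e$ $(e\in F)$ in a $t$-dimensional vector space such that
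$\dim\mathrm{span}\{h_e\mid e\in W\}=\rho(W)$ for all $W\subseteq F$.
\end{lemma}
\begin{proof}
Represent $M$ by vectors $a_e$ in a space $U$ of dimension $r(E)$. Over the same
field, represent the dual matroid by vectors $a^*_e$ in a space $U'$ of
dimension $|E|-r(E)$. For $Y\subseteq E$, let $P(Y)\subseteq U\oplus U'$ be the
span of $\{a_e,a^*_e\mid e\in Y\}$. The dual rank of $Y$ is
$|Y|+r(E\setminus Y)-r(E)$, and hence
\[
 \dim P(Y)=\lambda(Y)+|Y|.
\]
Adjoin algebraically independent elements $y_e,z_e$ $(e\in F)$ to the field, and
put $c_e=y_ea_e+z_ea^*_e$. Note that $c_e$ and $a_e$ together span $P(\{e\})$.
For $W\subseteq F$, apply \eqref{rado} modulo $P(W)$ to the spaces $P(\{e\})$,
$e\in F\setminus W$. This gives
\begin{align*}
 \dim\mathrm{span}\bigl(\{c_e\mid e\in F\}\cup\{a_e\mid e\in W\}\bigr)
 &=\min_{W\subseteq Y\subseteq F}\{\dim P(Y)+|F\setminus Y|\}\\
 &=|F|+\rho(W).
\end{align*}
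The case $W=\emptyset$ shows that the vectors $c_e$ span a space of dimension
$|F|$. The quotient of $U\oplus U'$ by this space has dimension $|E|-|F|=t$. Let
$h_e$ be the image of $a_e$ in the quotient.
\end{proof}

\begin{lemma}\label{LMfour}
For each $e\in K$, the set $F-e$ is a union of four sets $Z$, each of which
satisfies $h_e\notin\mathrm{span}\{h_f\mid f\in Z\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LMcert}, there are tight splits $(A_1,B_1)$ and $(A_2,B_2)$ at
$e$, of different types, for two pairs of subsets of $T$. The intersections of
their four corners with $F$ cover $F-e$. Let $Z$ be one of these intersections.
If $Z+e\subseteq Y\subseteq F$, then $Y$ avoids $T$ and meets the corresponding
corner exactly in $Z$. Lemma~\ref{LMkey} gives $\lambda(Y)\geq\lambda(Z)+1$.
Minimizing over $Y$, we get
\[
 \rho(Z+e)\geq\lambda(Z)+1\geq\rho(Z)+1,
\]
and the assertion follows from Lemma~\ref{LMrep}.
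\end{proof}

Fix $e\in K$. For each of the four sets $Z$ in Lemma~\ref{LMfour}, choose a
linear form that vanishes on $\{h_f\mid f\in Z\}$ but not at $h_e$. The product
$\varphi_e$ of these forms is a homogeneous polynomial of degree four in $t$
variables, and
\[
 \varphi_e(h_e)\neq0,\qquad \varphi_e(h_f)=0\quad(f\in F-e).
\]
The polynomials $\varphi_e$ $(e\in K)$ are therefore linearly independent. They
lie in a space of dimension $\binom{t+3}{4}$, which proves \eqref{goal}.

\begin{remark}\rm
The final dimension count follows the method of Lov\'asz \cite{Lov77}, which
Kratsch and Wahlstr\"om \cite{KW20} applied to cuts in graphs. The new
ingredient is Lemma~\ref{LMfour}, which combines an obstruction to deletion with
an obstruction to contraction.
\end{remark}

\begin{remark}\rm
The grid in Section~\ref{SCresult} shows that $\Omega(t^2)$ elements may be
necessary in Theorem~\ref{THall}. We do not know the optimal exponent, nor
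whether a polynomial bound holds without representability. The proof does not
give a polynomial-time algorithm, because testing whether an operation is safe
involves exponentially many pairs.
\end{remark}

\section{An Implication in Graph Theory}
\label{SCgraph}

Let $G$ be a finite undirected graph. For vertex sets $X$ and $Y$, let
$\mu_G(X,Y)$ be the maximum number of vertex-disjoint paths from $X$ to $Y$,
where one-vertex paths are allowed. By Menger's theorem, it is also the minimum
size of a vertex set meeting all paths from $X$ to $Y$. If $|X|=|Y|$, an
\emph{$(X,Y)$-linkage} is a family of $|X|$ vertex-disjoint paths from $X$ to
$Y$. A \emph{branch vertex} is a vertex of degree at least three.

Chekuri and Chuzhoy \cite{CC15} showed that two linkages of size at most $k$ can
be chosen so that their union has $O(k^4)$ branch vertices. Xu and Han \cite{XH}
obtained a quadratic bound for two pairs in a closely related model. Chekuri and
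Chuzhoy raised the problem of handling more pairs, in connection with the open
question of small vertex-cut sparsifiers that are minors of $G$. Kratsch and
Wahlstr\"om \cite{KW20} construct an exact sparsifier with $O(s^3)$ vertices for
$s$ terminals, but it need not be a minor. The next theorem gives a polynomial
bound for any number of pairs. It also shows that, for unit vertex capacities,
there are exact sparsifiers of polynomial size that are topological minors.

\begin{theorem}\label{THgraph}
{\rm (1)} Let $m\geq2$, and suppose that $G$ has an $(X_i,Y_i)$-linkage of size
$k_i\geq1$ for $i=1,\dots,m$. These linkages can be chosen so that their union
has at most $4\sum_{i<j}k_ik_j$ branch vertices.

{\rm (2)} For every set $S$ of $s$ vertices, $G$ has a topological minor $H$
with $S\subseteq V(H)$ such that $\mu_H(X,Y)=\mu_G(X,Y)$ for all
$X,Y\subseteq S$ and
\[
 |V(H)|\leq2\binom{2s+3}{4}+2s.
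\]
\end{theorem}

In case (1), put $S=\bigcup_i(X_i\cup Y_i)$ and $s=|S|$. In both cases, add to
$G$ a new vertex $z$, and join it to each $v\in S$ by two parallel edges $v^+$
and $v^-$. Let $M$ be the cycle matroid of the resulting graph $G^+$, and let
$T$ be the set of the $2s$ new edges. For $X\subseteq S$, write
$X^{\pm}=\{v^{\pm}\mid v\in X\}$.

\begin{lemma}\label{LMlink}
Let $X,Y\subseteq S$ with $|X|=|Y|=k$. Then $G$ has an $(X,Y)$-linkage if and
only if $\kappa_M(X^+,Y^-)=k$.
\end{lemma}
\begin{proof}
We always have $\kappa_M(X^+,Y^-)\leq\lambda(X^+)\leq k$. By \eqref{tutte},
equality holds if and only if there is an edge set $C$, disjoint from
$X^+\cup Y^-$, such that $X^+$ and $Y^-$ are independent in $M/C$ and have the
same closure. The edge set of a linkage is such a set $C$.

Conversely, let $C$ be such a set. In $G^+/C$, both $X^+$ and $Y^-$ are stars
with $k$ leaves centered at the image of $z$. Since they have the same closure,
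they have the same leaves. Each leaf corresponds to a component of $(V(G^+),C)$
that avoids $z$ and meets both $X$ and $Y$. Taking one path in each of these
components gives a linkage in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THgraph}]
In case (1), apply Theorem~\ref{THmany} to $T$ and the pairs $(X_i^+,Y_i^-)$. In
case (2), apply Theorem~\ref{THall} to $T$. Write the resulting minor as
$N=M/C\backslash D$ with $C$ independent, and put $F'=E(N)\setminus T$. Then
$C$, $D$ and $F'$ partition $E(G)$, and $C$ is a forest. Every connectivity
preserved in $N$ is preserved in $M\backslash D$. By Lemma~\ref{LMlink}, applied
to $G$ and to $G-D$, the required linkages exist in $G-D$. In case (2) this
means an $(X,Y)$-linkage for all $X,Y\subseteq S$ that have one in $G$. Let
$H_0$ be the union of the chosen linkages.

We claim that $H_0$ has at most $2|F'|+s$ branch vertices. Ignore its isolated
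vertices, and consider its spanning forest with edge set $E(H_0)\cap C$. Attach
a new leaf to this forest for each end of each edge in $E(H_0)\cap F'$, and one
more at each of its vertices that lies in $S$. Every vertex of $H_0$ outside $S$
is internal to some path. Hence all the old vertices now have degree at least
two, and the enlarged forest has at most $2|F'|+s$ leaves. Each branch vertex of
$H_0$ is a branch vertex of this forest. A forest has no more branch vertices
than leaves, so the claim follows.

In case (1), we have $s\leq2\sum_ik_i\leq2\sum_{i<j}(k_i+k_j)$, and therefore
$2|F'|+s\leq4\sum_{i<j}k_ik_j$.

In case (2), $H_0$ contains $S$. A maximum family of disjoint paths from $X$ to
$Y$ is a linkage between a subset of $X$ and a subset of $Y$, so
$\mu_{H_0}=\mu_G$ on subsets of $S$. Suppress the vertices of degree two outside
$S$, and discard loops and duplicate edges. This does not change $\mu$ on
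subsets of $S$. The resulting topological minor $H$ has at most $2|F'|+2s$
vertices, where $|F'|\leq\binom{2s+3}{4}$.
\end{proof}

Chekuri and Chuzhoy \cite{CC15} used their two-pair theorem to show that a graph
of treewidth $k$ has a topological minor with $O(k^4\,\mathrm{polylog}\,k)$
vertices and treewidth $\Omega(k/\mathrm{polylog}\,k)$. Their minor has maximum
degree three and is found in polynomial time. Our last theorem does not provide
these two properties, but it reduces the loss in treewidth to a constant factor.

\begin{theorem}\label{THtw}
A graph of treewidth at least $k-1$ has a topological minor with at most
$2\binom{2k+3}{4}+2k$ vertices and treewidth at least $k/3-1$.
\end{theorem}
\begin{proof}
Call a vertex set $S$ \emph{well-linked} if there is an $(X,Y)$-linkage for all
$X,Y\subseteq S$ with $|X|=|Y|$. Let $\wl(G)$ be the largest size of such a set,
and let $\tw(G)$ denote the treewidth. It is known that
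\[
 \tw(G)+1\leq\wl(G)\leq3(\tw(G)+1);
\]
see \cite{Ree97,HW17}. Choose a well-linked set $S$ of size $k$, and take $H$
from Theorem~\ref{THgraph}(2). Then $S$ is well-linked in $H$, and hence
$k\leq3(\tw(H)+1)$.
\end{proof}

\end{document}
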